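\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}

\title{A Closed Form for the Distortion Rate Function of Cyclostationary and Almost Cyclostationary Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distortion rate function (DRF) of a continuous-time cyclostationary Gaussian process is known as a limit of discrete-time approximations, provided the covariance is Lipschitz. We give it in closed form, assuming only finite power: it is obtained by reverse waterfilling over the eigenvalues of a trace-class matrix of cyclic spectral densities. We extend the formula to all almost cyclostationary Gaussian processes, for which it gives the least distortion of a block code that must work at every starting time. For a fixed starting time it holds under a uniformity condition, and an example shows that otherwise the DRF need not exist. As an application we obtain the DRF of asynchronous samples of any mean-square continuous cyclostationary Gaussian process. This proves the conjecture of Tan, Dabora and Poor that the sampling phase is irrelevant, and shows that the limit superior in earlier characterizations is a limit. We also find the worst-case order of the error in the discrete-time approximations, and the exact condition under which amplitude modulation preserves the DRF.
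\end{abstract}

\section{Introduction}
The distortion rate function (DRF) of a source is the least mean distortion at which it can be described at a given rate. For a stationary Gaussian source under squared error it is given by reverse waterfilling over the power spectral density (PSD) \cite{Kol}. Communication signals are seldom stationary. Modulation and framing make them \emph{cyclostationary} (CS), and two incommensurate clocks make them \emph{almost cyclostationary} (ACS) \cite{GNP}.

Kipnis, Goldsmith and Eldar \cite{KGE} found the DRF of a discrete-time CS Gaussian process. In continuous time they assumed a bounded, integrable autocorrelation that is Lipschitz in the lag, and showed that the DRF is the limit of the DRFs $D_M$ obtained from $M$ samples per period \cite[Thm.~2]{KGE}. They evaluated this limit for two kinds of modulation, and left open whether it has a closed form in general.

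A simple example leads beyond the periodic case. If a CS process is sampled at an interval incommensurate with its period, the samples are ACS but in general not CS. For independent samples and low distortion, Abakasanga, Shlezinger and Dabora \cite{ASD} expressed the rate-distortion function as a limit superior over synchronous approximations. For sources with finite memory, Tan, Dabora and Poor \cite{TDP24} expressed it through a limit superior over the blocklength, and conjectured that this quantity does not depend on the sampling phase. In \cite{TDP25} they obtained a limit superior over synchronous approximations, assuming also diagonal dominance, low distortion and a delay between blocks.

In this work we derive one spectral formula that covers all these sources. It is built on the matrix of cyclic spectral densities, which goes back to Gladyshev \cite{Gla} and Gardner and Franks \cite{GF}. For differential and band-dominated almost periodic operators, limiting eigenvalue distributions of this kind are classical \cite{Shu,RS}. Covariances of finite power need not be bounded operators or decay in the lag, and then the matrix may fail to define an operator. We show that the correct object is its regular part in the sense of Simon \cite{Sim78}. The proof compares optimal estimation on a finite block with Gardner's cyclic Wiener filtering \cite{Gar}.

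The results fall into two parts. In the first we give the closed form for every CS Gaussian process of finite power, which answers the question of \cite{KGE}. We then extend it to every ACS Gaussian process, with a coding theorem, and show that the extension can fail for blocks tied to a fixed origin. In the second part we draw three consequences:
\begin{itemize}
\item The limit in \cite{KGE} holds for all mean-square continuous processes. In the Lipschitz class its worst-case error is of exact order $M^{-1/2}$.
\item The conjecture of \cite{TDP24} is true, even with infinite memory, and the limits superior in \cite{ASD,TDP24,TDP25} are limits.
\item Amplitude modulation preserves the DRF if and only if the two sidebands do not overlap.
\end{itemize}

Section~\ref{sec:def} sets up the notation and Section~\ref{sec:main} states the main results. Section~\ref{sec:bound} bounds the discretization error, Section~\ref{sec:app} contains the applications, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

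\section{Definitions and Notations}\label{sec:def}
\subsection{Cyclostationary and Almost Cyclostationary Processes}
All sources are real, zero mean, Gaussian and jointly measurable, and $\E X(t)^2$ is locally integrable. We treat both time axes together. In discrete time, integrals over time are sums, time parameters are integers, and frequencies are taken modulo one. Logarithms are natural.

Let $R_X(t,\tau)=\E[X(t+\tau)X(t)]$, and let $K_{T,u}$ be the covariance operator of $X(u+\cdot)$ on $L^2[0,T)$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. If random elements $Z,Z'$ of a Hilbert space have covariances $K,K'$, then
\begin{equation}\label{eq:couple}
\|K-K'\|_1\le\big(\E\|Z-Z'\|^2\big)^{1/2}\big(\sqrt{\tr K}+\sqrt{\tr K'}\big).
\end{equation}
This follows from $Z\otimes Z-Z'\otimes Z'=(Z-Z')\otimes Z+Z'\otimes(Z-Z')$. In particular, $K_{T,u}$ is continuous in $u$ in trace norm.

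The process is CS with period $T_0$ if $R_X(t+T_0,\tau)=R_X(t,\tau)$. Call $p$ an \emph{$\epsilon$-period at blocklength $T$} if
\[
\sup_u\|K_{T,u+p}-K_{T,u}\|_1\le\epsilon T .
\]
The process is \emph{ACS} if, for all $\epsilon>0$ and $T\ge1$, these $p$ are relatively dense, meaning that every sufficiently long interval contains one. Thus $u\mapsto K_{T,u}$ is almost periodic. The process is \emph{uniformly ACS} if, for each $\epsilon$, the $p$ that serve for all $T\ge1$ at once are relatively dense.

We use the following facts about an almost periodic function $y$ with values in a Banach space \cite{LZ}. It is bounded, and its translates are totally bounded in the supremum norm. The mean $\M_u y(u)=\lim_{U\to\infty}U^{-1}\int_v^{v+U}y(u)du$ exists uniformly in $v$. Its exponents, the $\alpha$ with $\M_u[y(u)e^{-2\pi i\alpha u}]\ne0$, are countable, and $y$ is a uniform limit of trigonometric polynomials with these frequencies. If $\psi$ is continuous on the closure of the range of $y$, then $\psi\circ y$ is almost periodic, with exponents in the group generated by those of $y$.

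For other functions $\M$ denotes the same limit with $v=0$. For an ACS process we fix $P$ such that $\tr K_{T,u}\le PT$ for all $u$ and all $T\ge1$.

\subsection{Examples}
\begin{example}[ACS processes]
In discrete time our definition is the usual one: $R_X(\cdot,\tau)$ is almost periodic for each $\tau$. In continuous time it includes every process for which this holds and $R_X$ is uniformly continuous \cite{Gla}. To see this, approximate $X$ by step functions and use \eqref{eq:couple}.
\end{example}
\begin{example}[uniformly ACS processes]
Every CS process is uniformly ACS. So is every discrete-time ACS process with $\sup_n\sum_{|k|>L}R_X(n,k)^2\to0$ as $L\to\infty$, because $\|A\|_1\le\sqrt T\|A\|_2$ for a $T\times T$ matrix. Sampled CS processes are treated in Section~\ref{sec:app}.
\end{example}

\subsection{The Cyclic Spectral Operator}
The cyclic autocorrelation of an ACS process is
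\[
\hat R^\alpha(\tau)=\M_t\big[R_X(t,\tau)e^{-2\pi i\alpha t}\big].
\]
It exists and is continuous in $\tau$. Indeed, for $|\tau|\le a$ the integral of the bracket over $[u,u+1)$ equals $e^{-2\pi i\alpha u}\tr(B_\tau K_{2a+1,u-a})$, where $B_\tau$ is a translation composed with a bounded multiplier and is strongly continuous in $\tau$. The Fourier coefficient of $u\mapsto K_{T,u}$ at $\alpha$ has kernel $\hat R^\alpha(t-s)e^{2\pi i\alpha s}$. Hence the \emph{cycle frequencies}, the $\alpha$ with $\hat R^\alpha\not\equiv0$, are countable and include all exponents of $u\mapsto K_{T,u}$. Fix a countable group $\Gamma$ containing them.

The processes $Y_\alpha(t)=X(t)e^{-2\pi i\alpha t}$, $\alpha\in\Gamma$, satisfy
\[
\M_t\,\E\big[Y_\alpha(t+\tau)\overline{Y_\beta(t)}\big]=e^{-2\pi i\alpha\tau}\hat R^{\alpha-\beta}(\tau).
\]
For $\alpha,\beta$ in a finite set $\Lambda\subset\Gamma$, this is a continuous positive definite matrix function of $\tau$. By Bochner's theorem it equals $\int e^{2\pi if\tau}d\mu_\Lambda(f)$ for a finite positive semidefinite matrix measure $\mu_\Lambda$. In particular $\hat R^\alpha$ is the transform of a complex measure. Let $\hat S^\alpha$ be the density of the absolutely continuous part of that measure. It is the usual cyclic PSD when $\hat R^\alpha$ is integrable. The absolutely continuous part of $\mu_\Lambda$ has as its density the section $\bC_\Lambda(f)$ of the matrix
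\begin{equation}\label{eq:C}
\bC(f)_{\alpha\beta}=\hat S^{\alpha-\beta}(f+\alpha),\qquad\alpha,\beta\in\Gamma .
\end{equation}

For almost every $f$, $q_f(w)=w^*\bC(f)w$ is a nonnegative quadratic form on the finitely supported $w\in\ell^2(\Gamma)$. Set $q_f=\infty$ elsewhere. The lower semicontinuous envelope of a densely defined nonnegative form is a closed form, namely the closure of its regular part \cite{Sim78}. Let $\bS(f)$ be the nonnegative self-adjoint operator associated with the envelope of $q_f$. \emph{If the matrix $\bC(f)$ is bounded, then $\bS(f)=\bC(f)$.}

Let $e_\alpha$ be the coordinate vectors, and put $G_\theta(x)=\theta x/(x+\theta)$ for $\theta>0$. Then
\begin{equation}\label{eq:var}
\langle G_\theta(\bS(f))e_0,e_0\rangle=\inf_w\big\{q_f(w)+\theta\|e_0-w\|^2\big\}=\inf_{\Lambda\ni0}\big[G_\theta(\bC_\Lambda(f))\big]_{00}.
\end{equation}
Indeed, the first infimum is unchanged when $q_f$ is replaced by its envelope, and is then attained at $w=\theta(\bS(f)+\theta)^{-1}e_0$. Restricting $w$ to $\Lambda$ gives the second equality. By \eqref{eq:var}, the spectral measure of $\bS(f)$ at $e_0$ is measurable in $f$. Define a measure $\nu$ on $(0,\infty)$ by
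\[
\int F\,d\nu=\int\langle F(\bS(f))e_0,e_0\rangle\,df
\]
for Borel $F\ge0$ with $F(0)=0$. Note that $\int x\,d\nu\le\int q_f(e_0)\,df\le P$.

\subsection{The Distortion-Rate Function}
Let $D_{T,u}(R)$ be the infimum of the mean squared error per unit time on $[u,u+T)$, over reconstructions whose mutual information with the source block is at most $RT$. The DRF, as in \cite{KGE}, is
\[
D(R)=\lim_{T\to\infty}D_{2T,-T}(R).
\]
The function $D_{T,u}$ is given by reverse waterfilling over the eigenvalues of $K_{T,u}$ \cite[Sec.~9.7]{Gal}. Put $F_\theta(x)=\min\{x,\theta\}+\theta\log^+(x/\theta)$. Since $\partial_\theta F_\theta(x)=\log^+(x/\theta)$, waterfilling is equivalent to
\begin{equation}\label{eq:dual}
D_{T,u}(R)=\sup_{\theta>0}\Big\{\frac1T\tr F_\theta(K_{T,u})-2\theta R\Big\},
\end{equation}
and the maximizer is the water level. The function $F_\theta$ is concave and $1$-Lipschitz, is nondecreasing in $\theta$, and satisfies $0\le F_\theta(x)\le x$. The ordered eigenvalues of positive operators obey $\sum_k|\lambda_k(K)-\lambda_k(K')|\le\|K-K'\|_1$ \cite[Ch.~1]{Sim05}. So the values $D_K(R)$ and $D_{K'}(R)$ of \eqref{eq:dual} for two covariances satisfy
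\begin{equation}\label{eq:lip}
|D_K(R)-D_{K'}(R)|\le\|K-K'\|_1/T .
\end{equation}

We also consider a single codebook $\mathcal C\subset L^2[0,T)$ that must serve at every starting time, as it must when a long signal is cut into blocks:
\[
\Delta_T(R)=\inf_{|\mathcal C|\le e^{RT}}\ \sup_u\ \frac1T\,\E\min_{c\in\mathcal C}\|X(u+\cdot)-c\|^2 .
\]

\subsection{Problem Formulation}
Our aim is to compare these quantities with the spectral expression
\begin{equation}\label{eq:star}
D^*(R)=\sup_{\theta>0}\Big\{\int F_\theta\,d\nu-2\theta R\Big\},\qquad R>0 .
\end{equation}
If $\nu=0$ then $D^*=0$. Otherwise $D^*$ has the parametric form
\begin{subequations}\label{eq:wf}
\begin{align}
D(\theta)&=\int\big\langle\min\{\bS(f),\theta\}\,e_0,e_0\big\rangle\,df,\\
R(\theta)&=\frac12\int\big\langle\log^+[\bS(f)/\theta]\,e_0,e_0\big\rangle\,df .
\end{align}
\end{subequations}

\section{Main Results}\label{sec:main}
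We begin with the periodic case.

\begin{thm}\label{thm:cs}
Let $X(\cdot)$ be a Gaussian CS process with period $T_0$ and $\int_0^{T_0}\E X(t)^2dt<\infty$. For almost every $f$, the matrix
\[
\Big[\hat S^{(j-k)/T_0}\big(f+j/T_0\big)\Big]_{j,k\in\Z}
\]
is positive semidefinite and of trace class. Let $\lambda_m(f)$ be its eigenvalues. For $R>0$ the DRF exists and is given by
\begin{subequations}\label{eq:cs}
\begin{align}
D(\theta)&=\sum_m\int_{-\frac1{2T_0}}^{\frac1{2T_0}}\min\{\lambda_m(f),\theta\}\,df,\\
R(\theta)&=\frac12\sum_m\int_{-\frac1{2T_0}}^{\frac1{2T_0}}\log^+[\lambda_m(f)/\theta]\,df .
\end{align}
\end{subequations}
If the eigenvalues vanish almost everywhere, the DRF is zero.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:acs}(c) below with $\Gamma=\Z/T_0$. The diagonal sum $\sum_j\hat S^0(f+j/T_0)$ has integral at most $P$ over an interval of length $1/T_0$. So the positive matrix $\bC(f)$ is of trace class almost everywhere, and $\bS(f)=\bC(f)$. By \eqref{eq:C}, $\bC(f+\gamma)_{\alpha\beta}=\bC(f)_{\alpha+\gamma,\beta+\gamma}$ for $\gamma\in\Gamma$. Hence $F(\bC(f+\gamma))_{00}=F(\bC(f))_{\gamma\gamma}$. Summing over $\gamma$ turns \eqref{eq:wf} into \eqref{eq:cs}.
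\end{proof}

The general result is the following.

\begin{thm}\label{thm:acs}
Let $X$ be a Gaussian ACS process in discrete or continuous time, and let $R>0$. As $T\to\infty$:
\begin{itemize}
\item[(a)] $\sup_uD_{T,u}(R)\to D^*(R)$ and $\M_u|D_{T,u}(R)-D^*(R)|\to0$.
\item[(b)] $\Delta_T(R)\to D^*(R)$.
\item[(c)] If $X$ is uniformly ACS, then $D_{T,u}(R)\to D^*(R)$ uniformly in $u$. In particular $D(R)=D^*(R)$.
\end{itemize}
\end{thm}
\subsubsection*{Proof sketch}
The quantity $\tr G_\theta(K_{T,u})$ is the minimal error in estimating a block of $X$ in white noise. A frequency-shift filter can be truncated to a block. Conversely, averaging the optimal block estimators over all blocks that contain a given instant produces a frequency-shift filter. So the two estimation problems have the same asymptotic value, and these values determine $\nu$. The full proof is in Appendices~\ref{app:est}--\ref{app:code}.
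\medskip

One would like the conclusion of (c) for every ACS process. This is false, even if the almost periodicity is uniform in the lag.

\begin{thm}\label{thm:counter}
There is a discrete-time Gaussian process whose autocorrelation is a limit of CS autocorrelations, uniformly in both arguments, and for which $D_{2T,-T}(R)$ has no limit for any $R>0$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\subsection*{Discussion}
For a stationary process the matrix in Theorem~\ref{thm:cs} is diagonal, and \eqref{eq:cs} is the classical formula. In general it couples frequencies that differ by a multiple of $1/T_0$. Spectral lines and other singular components do not appear, so they can be described at vanishing rate. No ergodicity is needed. For a uniformly ACS process, parts (b) and (c) show that knowledge of the starting time does not help the code.

The passage from $\bC(f)$ to $\bS(f)$ cannot be omitted. Let $\beta$ be irrational, let $\xi_1,\xi_2$ be independent standard normals, and set
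\[
X[n]=\xi_1\cos(\pi\beta n^2)+\xi_2\sin(\pi\beta n^2).
\]
Then $R_X(n,k)=\cos(\pi\beta(2nk+k^2))$, so $X$ is ACS. Every cyclic spectrum is a trigonometric polynomial, and $\hat S^0=1$, so $\bC(f)$ has unit diagonal. Yet $K_{T,u}$ has rank at most two, so the DRF is zero and $\nu=0$. An ACS process can thus be singular although all of its cyclic spectra are smooth.

\section{Bound on the Discretization Error}\label{sec:bound}
For a mean-square continuous CS process $X(\cdot)$ put
\[
\bar\sigma^2=\sup_t\E X(t)^2,\qquad\omega(h)^2=\sup_{|t-s|\le h}\E(X(t)-X(s))^2 .
\]
By periodicity $\omega(h)\to0$ as $h\to0$. Let $D_M(R)$ be the DRF of the samples $X(nT_0/M)$ at $R$ nats per unit time. This is the approximation used in \cite[Thm.~2]{KGE}.

\begin{prop}\label{prop:rate}
For all $M$ and $R>0$,
\[
|D_M(R)-D(R)|\le2\bar\sigma\,\omega(T_0/M).
\]
If $R_X(t,\tau)$ is $C$-Lipschitz in $\tau$, the bound is at most $2\bar\sigma\sqrt{2CT_0/M}$. This order is optimal: there are constants $c,C>0$ such that, for every large $M$, some process with $T_0=1$, $\bar\sigma\le C$ and an integrable $C$-Lipschitz autocorrelation has $D(1)-D_M(1)\ge cM^{-1/2}$.
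\end{prop}
\begin{proof}
See Appendix~\ref{app:rate}.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Asynchronous Sampling}
\begin{thm}\label{thm:samp}
Let $X(\cdot)$ be a mean-square continuous Gaussian CS process with period $T_0$. For every $T_s>0$ and $\varphi$, the process $X(nT_s+\varphi)$ is uniformly ACS. Let $\bar D(R;T_s,\varphi)$ be its DRF at $R>0$ nats per sample. If $T_s/T_0$ is irrational, then:
\begin{itemize}
\item[(a)] $\bar D(R;T_s,\varphi)$ does not depend on $\varphi$. It is given by \eqref{eq:wf}, with $|f|\le1/2$ and the matrix
\begin{equation}\label{eq:samp}
\bC(f)_{jk}=\frac1{T_s}\sum_{l\in\Z}\hat S^{(j-k)/T_0}\Big(\frac{f+l}{T_s}+\frac j{T_0}\Big),\qquad j,k\in\Z .
\end{equation}
\item[(b)] As $T_s'\to T_s$ through arbitrary values, $\bar D(R;T_s',\varphi)\to\bar D(R;T_s,0)$ uniformly in $\varphi$.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix~\ref{app:samp}.
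\end{proof}

The limiting DRF is continuous, tends to zero as $R\to\infty$, and is strictly decreasing unless it vanishes. So convergence of the DRFs implies convergence of their inverses at every positive distortion. Part (a) and Theorem~\ref{thm:acs}(c) therefore show that the limit superior in \cite[Thm.~1]{TDP24} is a limit and is independent of the phase, as conjectured there.

Part (b) shows that the rate-distortion functions of the synchronous approximations in \cite{ASD,TDP25} converge to that of the asynchronous samples. The fluctuations seen numerically in \cite{TDP25}, which were read there as a failure to converge, must therefore die out. None of this requires finite memory, diagonal dominance, low distortion or delay.

\subsection{Amplitude Modulation}
Let $U(\cdot)$ be stationary Gaussian with PSD $S_U$, and let $X(t)=\sqrt2\,U(t)\cos(2\pi f_0t+\varphi)$. It is shown in \cite{KGE} that $X$ and $U$ have the same DRF if $U$ is bandlimited to $(-f_B,f_B)$ and $f_0>2f_B$. The next result covers every $S_U$. In particular, it shows that $f_0\ge f_B$ suffices.

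\begin{prop}
Put $s_k=S_U(f+(2k-1)f_0)$. The DRF of $X$ is given by \eqref{eq:cs} with $T_0=1/(2f_0)$, where the $\lambda_m(f)$ are the eigenvalues of the tridiagonal matrix $\mathbf J(f)$ with diagonal entries $s_k$ and off-diagonal entries $\frac12\sqrt{s_ks_{k+1}}$. Moreover $D_X\le D_U$, with equality for all $R>0$ if and only if $S_U(f)S_U(f+2f_0)=0$ almost everywhere.
\end{prop}
\begin{proof}
The nonzero cyclic spectra are $\hat S^0(f)=\frac12[S_U(f-f_0)+S_U(f+f_0)]$ and $\hat S^{\pm2f_0}(f)=\frac12e^{\pm2i\varphi}S_U(f\mp f_0)$. Hence $\bC(f)=\sum_kb_kb_k^*$ with $b_k=\sqrt{s_k/2}\,(e^{i\varphi}e_k+e^{-i\varphi}e_{k-1})$. Its nonzero eigenvalues are those of the Gram matrix of the $b_k$, which is unitarily equivalent to $\mathbf J(f)$.

Jensen's inequality gives $F_\theta(\mathbf J)_{kk}\le F_\theta(s_k)$. Summing over $k$ and integrating gives $D_X\le D_U$ by \eqref{eq:star}, with equality if $\mathbf J$ is diagonal almost everywhere.

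Conversely, $\int F_\theta\,d\nu=\inf_{R>0}\{D^*(R)+2\theta R\}$. So equal DRFs force equality in Jensen's inequality for almost every $f$, all $k$ and all rational $\theta$. If $0<\theta<s_k$, the tangent to $F_\theta$ at $s_k$ touches it only at $s_k$, so $e_k$ is an eigenvector of $\mathbf J$. This also holds if $s_k=0$. Thus $\mathbf J$ is diagonal.
\end{proof}

\section{Conclusions}\label{sec:conc}
The DRF of every CS Gaussian process of finite power is given by reverse waterfilling over the eigenvalues of its cyclic spectral matrix. For every ACS Gaussian process, the regular part of this matrix gives the least distortion of block codes that work at all starting times. For a fixed starting time the formula holds for uniformly ACS processes, which include asynchronous samples of mean-square continuous CS processes, and it can fail otherwise. We do not claim that uniformity is necessary for a particular process to satisfy the formula.

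\appendices
\section{}\label{app:est}
This appendix proves the estimation result on which Theorem~\ref{thm:acs} rests. Fix $\theta>0$, and write $m_{T,u}=T^{-1}\tr G_\theta(K_{T,u})$ and $m=\int G_\theta\,d\nu$.

\begin{lem}\label{lem:est}
For every ACS process, $\M_um_{T,u}\to m$ as $T\to\infty$.
\end{lem}

A \emph{frequency-shift filter} is a kernel
\[
k_t(\tau)=\sum_{\alpha\in\Lambda}h_\alpha(\tau)e^{-2\pi i\alpha(t-\tau)},
\]
where $0\in\Lambda\subset\Gamma$ is finite and the $h_\alpha\in L^2$ are complex and compactly supported. Its cost is $\mathcal E(k)=\M_tc_k(t)$, where
\[
c_k(t)=\E\Big|X(t)-\int k_t(\tau)X(t-\tau)d\tau\Big|^2+\theta\|k_t\|^2 .
\]

\subsubsection*{Step 1: $\inf_k\mathcal E(k)=m$}
The filter output is $\sum_\alpha h_\alpha*Y_\alpha$, and $X=Y_0$. Distinct exponentials are orthogonal under $\M_t$, so $\M_t\|k_t\|^2=\sum_\alpha\|h_\alpha\|^2$. Let $v_\alpha$ be the complex conjugate of the Fourier transform of $h_\alpha$. Expanding the square and using dominated convergence gives
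\begin{equation}\label{eq:cost}
\mathcal E(k)=\int(e_0-v)^*\,d\mu_\Lambda\,(e_0-v)+\theta\int\|v\|^2df .
\end{equation}
This is continuous in $v\in L^2(df+\tr\mu_\Lambda)$, and the admissible $v$ are dense in that space. In discrete time they are the trigonometric polynomials. In continuous time, smooth compactly supported functions of $f$ are dense, and truncating their inverse transforms approximates them both uniformly and in $L^2(df)$.

We may therefore minimize \eqref{eq:cost} pointwise. Take $v=e_0$ on a Lebesgue null set that carries the singular part of $\mu_\Lambda$, and $v=\bC_\Lambda(\bC_\Lambda+\theta)^{-1}e_0$ elsewhere. This $v$ belongs to the space, because $\|v\|\le1$ and $\theta\|v\|^2\le\hat S^0$ almost everywhere. So the infimum for a fixed $\Lambda$ is $\int[G_\theta(\bC_\Lambda(f))]_{00}\,df$. The integrand is at most $\hat S^0$ and decreases as $\Lambda\uparrow\Gamma$. The claim follows from \eqref{eq:var}.

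\subsubsection*{Step 2: upper bound}
For a Hilbert--Schmidt kernel $H$ on $[0,T)^2$ put
\[
c_{H,u}(r)=\E\Big|X(u+r)-\int_0^TH(r,s)X(u+s)ds\Big|^2+\theta\int_0^T|H(r,s)|^2ds .
\]
Then
\begin{equation}\label{eq:block}
\int_0^Tc_{H,u}(r)dr=\tr\big[(I-H)K_{T,u}(I-H)^*\big]+\theta\|H\|_2^2\ \ge\ Tm_{T,u},
\end{equation}
with equality at $H_u=K_{T,u}(K_{T,u}+\theta)^{-1}$.

Let $k$ be a filter supported in $|\tau|\le L$, where $L\ge1$. Take $H(r,s)=k_{u+r}(r-s)$ for $L\le r<T-L$, and zero otherwise. Then
\[
Tm_{T,u}\le\int_{u+L}^{u+T-L}c_k(t)dt+2PL .
\]
Averaging over $u$ gives $\M_um_{T,u}\le\mathcal E(k)+2PL/T$. By Step 1, $\limsup_T\M_um_{T,u}\le m$.

\subsubsection*{Step 3: lower bound}
Fix $T$ and $\epsilon>0$. The resolvent identity gives $\|H_u-H_{u'}\|_2\le\theta^{-1}\|K_{T,u}-K_{T,u'}\|_1$. So $u\mapsto H_u$ is almost periodic in Hilbert--Schmidt norm, with exponents in $\Gamma$. Approximate it uniformly by a trigonometric polynomial $\tilde H_u$ with frequencies in $\Gamma$, so closely that the left side of \eqref{eq:block} at $\tilde H_u$ is at most $T(m_{T,u}+\epsilon)$ for all $u$. Extend the kernels by zero and define
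\[
k_t(\tau)=\frac1T\int_0^T\tilde H_{t-r}(r,r-\tau)\,dr .
\]
This is a frequency-shift filter supported in $|\tau|\le T$. The cost is convex in the kernel, so
\[
c_k(t)\le\frac1T\int_0^Tc_{\tilde H_{t-r},\,t-r}(r)\,dr .
\]
Integrating over $t\in[0,U)$ and substituting $u=t-r$ gives $\int_0^Uc_k(t)dt\le\int_{-T}^U(m_{T,u}+\epsilon)du$. Hence $m\le\mathcal E(k)\le\M_um_{T,u}+\epsilon$, which proves the lemma.

\section{}\label{app:ac}
This appendix proves parts (a) and (c) of Theorem~\ref{thm:acs}. Write $\Phi_{T,u}(\theta)=T^{-1}\tr F_\theta(K_{T,u})$ and $\Phi(\theta)=\int F_\theta\,d\nu$. We use two reductions.

\emph{(i) From $G_\theta$ to $F_\theta$.} The function $F_\theta(x)/x$ belongs to $C_0[0,\infty)$. The functions $1/(x+\theta')$, $\theta'>0$, span a dense subspace of $C_0[0,\infty)$, by partial fractions and the Stone--Weierstrass theorem. So for each $\epsilon>0$ a finite linear combination $G$ of the $G_{\theta'}$ satisfies $|F_\theta(x)-G(x)|\le\epsilon x$. Replacing $F_\theta$ by $G$ changes $\Phi_{T,u}$ and $\Phi$ by at most $\epsilon P$.

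\emph{(ii) From $F_\theta$ to the DRF.} In \eqref{eq:dual} and \eqref{eq:star} the supremum is nonnegative, and the objective is negative for $\theta>P/(2R)$. Rounding $\theta$ up to a multiple of $\delta$ loses at most $2\delta R$. So, up to this error, both suprema may be taken over one finite set of values of $\theta$.

By (i) and Lemma~\ref{lem:est},
\begin{equation}\label{eq:mean}
\M_u\Phi_{T,u}(\theta)\to\Phi(\theta).
\end{equation}
We next obtain a uniform upper bound from subadditivity, as in \cite{Fur}. Partition a block into intervals, and let $K_j$ be the compressions of its covariance $K$ to them. Jensen's inequality, in a basis that diagonalizes all the $K_j$, gives $\tr F_\theta(K)\le\sum_j\tr F_\theta(K_j)$. Cut $[u,u+T)$ at the points $u+s+L\Z$, where $L\ge1$. Bound the two incomplete pieces by their traces, and average over $s\in[0,L)$. This yields
\[
\Phi_{T,u}(\theta)\le\frac1T\int_u^{u+T}\Phi_{L,v}(\theta)\,dv+\frac{2PL}T .
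\]
The integrand is almost periodic in $v$. Letting $T\to\infty$ and then $L\to\infty$, we get
\begin{equation}\label{eq:sup}
\limsup_T\ \sup_u\Phi_{T,u}(\theta)\le\Phi(\theta).
\end{equation}
Since $|y|=2y^+-y$, \eqref{eq:mean} and \eqref{eq:sup} imply $\M_u|\Phi_{T,u}(\theta)-\Phi(\theta)|\to0$. By (ii), $\M_u|D_{T,u}(R)-D^*(R)|\to0$ and $\limsup_T\sup_uD_{T,u}(R)\le D^*(R)$. A supremum is at least the mean, so (a) follows.

For (c), choose $\ell\ge1$ such that every interval of length $\ell$ contains an $\epsilon$-period for all blocklengths. Given $u$ and $u'$, choose such a period $p$ with $|u+p-u'|\le\ell$. By \eqref{eq:lip}, $|D_{T,u}(R)-D_{T,u+p}(R)|\le\epsilon$. The restrictions of $X$ to the blocks starting at $u+p$ and $u'$, extended by zero, differ in mean square by at most $2P\ell$. So \eqref{eq:couple} and \eqref{eq:lip} give
\[
|D_{T,u}(R)-D_{T,u'}(R)|\le\epsilon+2P\sqrt{2\ell/T}.
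\]
The oscillation in $u$ therefore tends to zero, and (c) follows from (a).

\section{}\label{app:code}
This appendix proves Theorem~\ref{thm:acs}(b). We need the following uniform form of the standard transform coding argument. Finite-blocklength refinements for Gaussian sources with memory are studied in \cite{TK}.

\begin{lem}\label{lem:code}
Fix $P,R,\epsilon>0$. For all large $T$, every zero mean Gaussian element of a Hilbert space whose covariance satisfies $\tr K\le PT$ has a codebook of at most $e^{RT}$ words with mean squared error at most $T(D_K(R)+\epsilon)$.
\end{lem}
\begin{proof}
The functions $D_K$ are convex with values in $[0,P]$, hence equicontinuous at $R$. So we may exceed the rate by an arbitrarily small amount. Assume $K\ne0$. Let $\theta_0$ be the water level at rate $R$, and put $\theta=\max\{\theta_0,\delta\}$. By \eqref{eq:dual}, the eigenvalues of $K$ satisfy
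\[
\tfrac12\sum_k\log^+(\lambda_k/\theta)\le RT,\qquad\sum_k\min\{\lambda_k,\theta\}\le T(D_K(R)+2\delta R).
\]
Discard the Karhunen--Lo\`eve coefficients with variance $\lambda\le\theta$. At most $PT/\delta$ coefficients remain, and we describe them with error at most $\theta$ per coefficient.

An $N$-level quantizer for a standard normal achieves error $O(N^{-2})$ \cite[Sec.~6]{GL}. So scalar quantization to error $\theta$ costs at most $\frac12\log(\lambda/\theta)+c$ nats, where $c$ is absolute. Fix $\eta>0$ and an integer $b$. Use scalar quantization when $\lambda>\theta e^{2b\eta}$, which happens for at most $PTe^{-2b\eta}/\delta$ coefficients.

Put each other coefficient in the group $i\le b$ for which $e^{2(i-1)\eta}<\lambda/\theta\le e^{2i\eta}$. By Shannon's theorem there is an $n$ such that, for each $i\le b$, $n$ independent standard normals can be described by $n(i+1)\eta$ nats with error $e^{-2i\eta}$ per symbol. Apply this code to the normalized coefficients of group $i$, in batches of $n$. Per coefficient, the error is at most $\theta$ and the cost is at most $\frac12\log(\lambda/\theta)+2\eta$. Use scalar quantization for the fewer than $bn$ leftovers. The total cost is at most
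\[
RT+\frac{PT}\delta\big(2\eta+ce^{-2b\eta}\big)+cbn .
\]
Choose $\delta$ small, then $\eta$ small, then $b$ large, and then $T$ large.
\end{proof}

A codebook of size $e^{RT}$ conveys at most $RT$ nats. So $\Delta_T(R)\ge\sup_uD_{T,u}(R)$, and (a) gives the converse.

For achievability fix $0<R'<R$ and $\epsilon>0$. By (a) and Lemma~\ref{lem:code}, there is an $L$ such that each block $[v,v+L)$ has a codebook $\mathcal C_v$ of rate $R'$ and distortion at most $D^*(R')+\epsilon$. The translates of $v\mapsto K_{L,v}$ are totally bounded. So there are $u_1,\dots,u_N$ such that each $u$ satisfies, for some $i$,
\[
\sup_v\|K_{L,u+v}-K_{L,u_i+v}\|_1\le\epsilon^2L .
\]
Gaussian elements with covariances $K$ and $K'$ can be coupled at mean-square distance $\|K^{1/2}-K'^{1/2}\|_2^2$. This is at most $\|K-K'\|_1$ by the Powers--St{\o}rmer inequality \cite{PS}. Hence the product of the codebooks $\mathcal C_{u_i+jL}$, $0\le j<\lfloor T/L\rfloor$, padded with zeros, has distortion at most
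\[
\big(\sqrt{D^*(R')+\epsilon}+\epsilon\big)^2+PL/T
\]
on $[u,u+T)$. The union of these $N$ product codebooks has at most $Ne^{R'T}\le e^{RT}$ words for large $T$. Let $T\to\infty$, $\epsilon\to0$ and $R'\to R$. Since $D^*$ is convex and finite, it is continuous, and (b) follows.

\section{}\label{app:counter}
This appendix proves Theorem~\ref{thm:counter}. Let $L_1=1$ and $L_{j+1}=2^{j+2}L_j$. We couple blocks of indices in stages, so that the set of indices used before stage $j$ is $L_j$-periodic.

At stage $j$, let $B_j$ be the set of unused indices in $[0,L_j)$. For each $l\in\Z$, mark as used the first block $B_j+lL_{j+1}$ and the second block $B_j+lL_{j+1}+L_j$. Define the vector of values of $X$ on the second block to be $O_j$ times the vector on the first. Here $O_j$ is an orthogonal matrix with entries of size at most $\sqrt{2/|B_j|}$, such as the Hartley transform matrix. The values on all first blocks, and at indices that are never used, are independent standard normals.

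The fraction $a_j=|B_j|/L_j$ satisfies $a_1=1$ and $a_{j+1}=a_j(1-2^{-j-1})$, so $a_j\to a\ge1/2$. Stage $j$ adds to the autocorrelation a periodic term of size at most $\sqrt{2/|B_j|}\to0$. Different stages have disjoint supports. So $R_X$ is the uniform limit of the CS autocorrelations obtained by stopping after finitely many stages.

A pair of coupled blocks has covariance eigenvalues $2$ and $0$ in equal numbers. The interval $[-L_j,L_j)$ consists of complete pairs from stages before $j$, together with a fraction $a_j$ of further independent variables. In $[-2L_j,2L_j)$ the left half has the same structure, while the right half consists entirely of complete pairs. Along these two sequences of intervals, \eqref{eq:dual} therefore equals $d(a_j)$ and $d(a_j/2)$, where
\[
d(y)=\sup_{\theta>0}\Big\{yF_\theta(1)+\frac{1-y}2F_\theta(2)-2\theta R\Big\}.
\]
For $R>0$ the water level is below $2$, and there $F_\theta(1)>\frac12F_\theta(2)$. So $d$ is strictly increasing. It is also continuous, and the two sequences have the distinct limits $d(a)$ and $d(a/2)$.

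\section{}\label{app:rate}
This appendix proves Proposition~\ref{prop:rate}. The staircase process $X(\lfloor tM/T_0\rfloor T_0/M)$ has DRF $D_M$. At every instant it is within $\omega(T_0/M)$ of $X(t)$ in root mean square. The bound now follows from \eqref{eq:couple} and \eqref{eq:lip}. In the Lipschitz case $\omega(h)^2\le2Ch$.

For optimality, let $N\in[M,2M)$ be a power of two. The Rudin--Shapiro signs $r_k=\pm1$ satisfy $|\sum_{k=1}^Nr_kz^k|\le\sqrt{2N}$ for $|z|=1$ \cite{Rud}. Put
\[
\rho(f)=\frac1{\sqrt{2N}}\sum_{k=1}^Nr_k\cos2\pi kf,\qquad H=\frac\rho{2+\rho}.
\]
Then $|\rho|\le1$ and $|H|\le1$. Over one period, $\int\rho=0$ and $\int\rho^2=1/4$. Since $H\le\rho/2-\rho^2/6$, we have $\int H\le-1/24$.

Let $U[\cdot]$ be stationary Gaussian with PSD $2+\rho$, and let $V[\cdot]$ be $U[\cdot]$ filtered by $H$. Define
\[
X(n+t)=\sqrt2\sin(\pi t)\big(U[n]+M^{-1/2}V[n]\cos2\pi Mt\big),\qquad0\le t<1 .
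\]
The cross spectrum of $U$ and $V$ is $\rho$, so all their cross-correlations are at most $(8M)^{-1/2}$ in size. Hence $R_X$, which is continuous, has piecewise derivatives bounded independently of $M$. It is integrable because the spectra are smooth.

Period by period, $X$ is an isometric image of $(U[n],V[n]/\sqrt{2M})$, and its staircase is an isometric image of $U[n]+M^{-1/2}V[n]$. By the formula for stationary vector processes (see \cite[Sec.~III]{KGE}), $D$ and $D_M$ are obtained by waterfilling over
\[
\lambda=(2+\rho)\Big(1+\frac{H^2}{2M}\Big),\qquad\lambda_M=(2+\rho)\big(1+M^{-1/2}H\big)^2 .
\]
For large $M$, each of these functions has a ratio of maximum to minimum below $e^2$. So at $R=1$ the water level lies below the whole spectrum. Thus $D(1)=\exp(-2+\int\log\lambda)\ge e^{-2}$, and
\[
\log\frac{D_M(1)}{D(1)}=\int\log\frac{\lambda_M}\lambda\le2M^{-1/2}\int H\le-\frac1{12\sqrt M}.
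\]

\section{}\label{app:samp}
This appendix proves Theorem~\ref{thm:samp}. For each $\eta>0$, the integers $p$ with $pT_s$ within $\eta$ of $T_0\Z$ are relatively dense. By periodicity and \eqref{eq:couple}, each is a $2\bar\sigma\omega(\eta)$-period of the samples at every blocklength. So the samples are uniformly ACS.

Let $\gamma=T_s/T_0$ be irrational. By Weyl's equidistribution theorem, the cycle frequencies of the samples lie in $\Gamma=\gamma\Z$ modulo one. The cyclic autocorrelation at $j\gamma$ and lag $k$ is $e^{2\pi ij\varphi/T_0}\hat R^{j/T_0}(kT_s)$. Sampling folds the spectral measures, and folding preserves both absolute continuity and singularity. So the matrix \eqref{eq:C} of the samples is \eqref{eq:samp}, with its entries multiplied by $e^{2\pi i(j-k)\varphi/T_0}$. This is conjugation by a diagonal unitary that fixes $e_0$, so it does not affect $\nu$. This proves (a). We prove (b) in three steps.

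\subsubsection*{Step 1: finitely many cycle frequencies}
Let $\kappa_J$ be the Fej\'er probability density on $[-T_0/2,T_0/2]$. Then $\int R_X(t+r,\tau)\kappa_J(r)dr$ is a continuous CS autocorrelation whose cycle frequencies $j/T_0$ satisfy $|j|<J$. By \eqref{eq:couple} and \eqref{eq:lip}, using it in place of $R_X$ changes $\bar D$ by at most $2\bar\sigma\int\omega(|r|)\kappa_J(r)dr$. This tends to zero as $J\to\infty$, uniformly in the sampling interval and phase. So we may assume that $\hat R^{j/T_0}=0$ for $|j|\ge J$. By reductions (i) and (ii) of Appendix~\ref{app:ac}, it suffices to show that $m=\int G_\theta\,d\nu$ converges as $T_s'\to T_s$, uniformly in $\varphi$, for each $\theta$.

\subsubsection*{Step 2: finite sections}
Let $Q\le\infty$ be the order of $T_s'/T_0$ modulo one. Then $Q\to\infty$ as $T_s'\to T_s$. Identify $\Gamma$ with $\Z/Q\Z$, or with $\Z$ if $Q=\infty$, and let $|j|$ denote the distance to zero. The matrix of the samples satisfies $\bC_{jk}=0$ for $|j-k|\ge J$, and $\int|\bC_{jk}|df\le\bar\sigma^2$.

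Fix $N\ge J$ and $\Lambda=\{|j|\le N\}$. Once $Q\ge2N+J$, no aliasing of cycle frequencies affects $\bC_\Lambda$. It is then given by \eqref{eq:samp} with $T_s'$ in place of $T_s$, up to the phase factors above. The entries of \eqref{eq:samp} are continuous in $T_s'$ as elements of $L^1(df)$, because dilation is continuous on $L^1$ and folding is a contraction. Also $[G_\theta(\bC_\Lambda)]_{00}$ is Lipschitz in the entries, because the minimizer in \eqref{eq:var} has norm at most one. So $m_N=\int[G_\theta(\bC_\Lambda)]_{00}df$ is independent of $\varphi$ and converges as $T_s'\to T_s$.

\subsubsection*{Step 3: truncation}
We bound $m_N-m$ uniformly, using the IMS localization identity \cite{CFKS}. In \eqref{eq:var} we may assume $\|e_0-w\|\le1$, since $w=0$ has cost $\theta$. Thus $|w_j|\le2$. Put
\[
\vartheta_j=\frac\pi2\min\{|j|/N,1\},\qquad w_j'=w_j\cos\vartheta_j,\qquad w_j''=w_j\sin\vartheta_j .
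\]
Then $w'$ is supported in $\Lambda$, and $\|e_0-w'\|\le\|e_0-w\|$. Moreover,
\begin{align*}
q_f(w')\le q_f(w')+q_f(w'')&=\sum_{j,k}\bar w_j\bC_{jk}w_k\cos(\vartheta_j-\vartheta_k)\\
&\le q_f(w)+\frac{\pi^2J^2}{2N^2}\sum_{|j|<2N,\ |j-k|<J}|\bC_{jk}| .
\end{align*}
The last sum has at most $8NJ$ terms. Taking the infimum over $w$ and integrating gives
\[
0\le m_N-m\le4\pi^2J^3\bar\sigma^2/N
\]
for every sampling interval and phase. Together with Step 2, this proves (b).

\begin{thebibliography}{99}
\bibitem{Kol} A. N. Kolmogorov, ``On the Shannon theory of information transmission in the case of continuous signals,'' \emph{IRE Trans. Inf. Theory}, vol. 2, pp. 102--108, 1956.
\bibitem{GNP} W. A. Gardner, A. Napolitano, and L. Paura, ``Cyclostationarity: Half a century of research,'' \emph{Signal Process.}, vol. 86, pp. 639--697, 2006.
\bibitem{KGE} A. Kipnis, A. J. Goldsmith, and Y. C. Eldar, ``The distortion rate function of cyclostationary Gaussian processes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 5, 2018; arXiv:1505.05586.
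\bibitem{ASD} E. Abakasanga, N. Shlezinger, and R. Dabora, ``On the rate-distortion function of sampled cyclostationary Gaussian processes,'' \emph{Entropy}, vol. 22, no. 3, 2020; arXiv:2003.00262.
\bibitem{TDP24} Z. Tan, R. Dabora, and H. V. Poor, ``On the rate-distortion function for sampled cyclostationary Gaussian processes with memory: Extended version with proofs,'' arXiv:2405.11405, 2024.
\bibitem{TDP25} Z. Tan, R. Dabora, and H. V. Poor, ``The rate-distortion function for sampled cyclostationary Gaussian processes with memory and with bounded processing delay: Extended version with proofs,'' arXiv:2507.00656, 2025.
\bibitem{Gla} E. G. Gladyshev, ``Periodically and almost-periodically correlated random processes with a continuous time parameter,'' \emph{Theory Probab. Appl.}, vol. 8, pp. 173--177, 1963.
\bibitem{GF} W. A. Gardner and L. E. Franks, ``Characterization of cyclostationary random signal processes,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, pp. 4--14, 1975.
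\bibitem{Shu} M. A. Shubin, ``The spectral theory and the index of elliptic operators with almost periodic coefficients,'' \emph{Russian Math. Surveys}, vol. 34, no. 2, pp. 109--157, 1979.
\bibitem{RS} S. Roch and B. Silbermann, ``Szeg\"o limit theorems for operators with almost periodic diagonals,'' arXiv:math/0603322, 2006.
\bibitem{Sim78} B. Simon, ``A canonical decomposition for quadratic forms with applications to monotone convergence theorems,'' \emph{J. Funct. Anal.}, vol. 28, pp. 377--385, 1978.
\bibitem{Gar} W. A. Gardner, ``Cyclic Wiener filtering: Theory and method,'' \emph{IEEE Trans. Commun.}, vol. 41, pp. 151--163, 1993.
\bibitem{LZ} B. M. Levitan and V. V. Zhikov, \emph{Almost Periodic Functions and Differential Equations}. Cambridge Univ. Press, 1982.
\bibitem{Gal} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{Sim05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. Amer. Math. Soc., 2005.
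\bibitem{Fur} A. Furman, ``On the multiplicative ergodic theorem for uniquely ergodic systems,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 33, pp. 797--815, 1997.
\bibitem{TK} E. Tasci and V. Kostina, ``Dispersion of Gaussian sources with memory,'' arXiv:2602.09176, 2026.
\bibitem{GL} S. Graf and H. Luschgy, \emph{Foundations of Quantization for Probability Distributions}. Springer, 2000.
\bibitem{PS} R. T. Powers and E. St{\o}rmer, ``Free states of the canonical anticommutation relations,'' \emph{Comm. Math. Phys.}, vol. 16, pp. 1--33, 1970.
\bibitem{Rud} W. Rudin, ``Some theorems on Fourier coefficients,'' \emph{Proc. Amer. Math. Soc.}, vol. 10, pp. 855--859, 1959.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators}. Springer, 1987.
\end{thebibliography}

\end{document}
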